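\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}
\def\C{{\mathcal C}}
\def\MK{{\mathcal K}}
\def\MO{{\mathcal O}}
\def\MB{{\mathcal B}}
\def\MF{{\mathcal F}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}

\begin{document}

\title{Multigraded Betti numbers and chordality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02, 13F55; Secondary 05E45, 05C65.}
\keywords{chordal clutter, linear resolution, multigraded Betti number, Hilbert function}

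\begin{abstract}
Bigdeli, Herzog, Yazdan Pour and Zaare-Nahandi proved that chordal clutters account for the Betti numbers of all graded ideals with linear resolution. We extend their theorem to the $\ZZ^m$-graded Betti numbers of ideals generated in one multidegree, and of ideals generated by quadrics. In both cases we describe all tables which occur. We then determine the range of the multigraded statement: it holds for all $\ZZ^m$-graded ideals with $d$-linear resolution, $d\geq 2$, if and only if $m=1$ or $d=2$. In all other cases it fails for a squarefree monomial ideal whose resolution is linear over every field. Finally, we show that the tables of ideals with linear resolution generated in two multidegrees encode the representability of matroids.
\end{abstract}
\maketitle

\section*{Introduction}

By Fr\"oberg's theorem \cite{Fr}, the squarefree quadratic monomial ideals with linear resolution correspond to chordal graphs. The chordal clutters of \cite{MNYZ} and \cite{BYZ} were designed to play the same role in higher degree, and their circuit ideals have a linear resolution over every field. An example of Babson shows that the converse fails, see \cite[Example 2.4]{Ni}. Numerically, however, the converse is true. Bigdeli, Herzog, Yazdan Pour and Zaare-Nahandi \cite[Theorem 3.3]{BHYZ} showed that every graded ideal with linear resolution, monomial or not, shares its Betti numbers with the circuit ideal of some chordal clutter. Using work of Murai \cite{Mu}, they also described the numerical data of chordal clutters by $M$-sequences \cite[Theorem 4.2]{BHYZ}. Bigdeli and Faridi \cite[Theorem 5.4]{BF} extended the first result to componentwise linear ideals, whose Betti tables had been characterized in \cite{ABG}.

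All these results concern the $\ZZ$-grading. Suppose now that the variables are divided into $m$ colors, and that the ideal is homogeneous in each color. Is there a chordal clutter with colored vertices which has the same $\ZZ^m$-graded Betti numbers? For $m=1$ this is the theorem of \cite{BHYZ}. If each variable has its own color, then the Betti numbers determine the ideal, and Babson's example applies. This paper deals with the range between these two extremes.

The proof in \cite{BHYZ} rests on reverse lexicographic generic initial ideals. With several colors a monomial order has to favor one of them, and the corresponding version of the Bayer--Stillman theorem controls the regularity in that color only \cite{Ro}. Such initial ideals give important inequalities for colored face numbers, see \cite{BN} and the recent paper \cite{Mc}, but they need not preserve linear resolutions. Our arguments do not use them.

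In Section~\ref{single} we treat ideals generated in one multidegree $a$. This class contains all sufficiently high truncations of the ideals of subschemes of products of projective spaces, compare \cite{BCS}. Theorem~\ref{onedegree} gives an affirmative answer for these ideals, and identifies their Betti tables with the Hilbert functions of Artinian multigraded algebras having at most $a_i$ generators of color $i$. The case $m=1$ is the theorem of \cite{BHYZ} together with Murai's description. For squarefree monomial ideals the numerical statement corresponds, by Alexander duality, to the theorem of Bj\"orner, Frankl and Stanley on balanced Cohen--Macaulay complexes \cite{BFS}. The new point is that the ideal is arbitrary. In Section~\ref{quadratic} we obtain an affirmative answer for all ideals with $2$-linear resolution, whatever the multidegrees of their generators. Theorem~\ref{quadrics} describes their tables by explicit inequalities.

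The last two sections show that neither hypothesis can be relaxed by one step. In Theorem~\ref{counter} we construct, for each $d\geq 3$, a squarefree monomial ideal with $d$-linear resolution over every field whose bigraded Betti numbers belong to no chordal clutter on any vertex set. This leads to our main result, Theorem~\ref{main}: for $d\geq2$, the $\ZZ^m$-graded version of \cite[Theorem 3.3]{BHYZ} holds in degree $d$ precisely when $m=1$ or $d=2$. In Theorem~\ref{matroid} we attach to a matroid a linear Betti table with generators in only two multidegrees, which occurs over an infinite field if and only if the matroid is representable over that field. Thus for two multidegrees the set of tables depends on the field.

\section{Preliminaries}

Throughout, $K$ is a field and $\NN=\{0,1,2,\ldots\}$. We order $\NN^m$ componentwise, denote its unit vectors by $\eps_i$, and set $\one=(1,\ldots,1)$ and $|a|=\sum a_i$. We write $t^a=\prod t_i^{a_i}$, $(1\pm t)^a=\prod(1\pm t_i)^{a_i}$ and $\binom ab=\prod\binom{a_i}{b_i}$. An \emph{order ideal} is a downward closed subset of $\NN^m$.

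\subsection{Multigraded ideals}
Let $S$ be a polynomial ring over $K$ with $n_i$ variables of color $i$, for $i\in[m]$. A variable of color $i$ has degree $\eps_i$, and the $i$th component of a degree is called the \emph{$i$-degree}. Modules are finitely generated, and all ideals and modules are multigraded. Regularity and linearity refer to the total degree. Thus $M$ has a \emph{$d$-linear resolution} if $\beta_{k,a}(M)=\dim_K\Tor_k^S(M,K)_a$ vanishes for $|a|\neq k+d$. We allow $M=0$.

\begin{defn}
The \emph{Betti polynomial} of an $\NN^m$-graded module $M$ with $d$-linear resolution is $P_M(t)=\sum_{k,a}\beta_{k,a}(M)t^a$.
\end{defn}

It records all multigraded Betti numbers of $M$, and it does not change if we extend the field or adjoin variables. For an ideal $I$ with $d$-linear resolution it carries the same information as the $K$-polynomial
\begin{equation}\label{kpoly}
\MK_{S/I}(t)=(1-t)^n\Hilb(S/I,t)=1-(-1)^dP_I(-t).
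\end{equation}
Let $0\to M'\to M\to M''\to 0$ be exact, where $M'$ has a $d$-linear resolution. By the long exact sequence of Tor, if one of $M$ and $M''$ has a $d$-linear resolution, then so does the other, and $P_M=P_{M'}+P_{M''}$.

\begin{lem}\label{assemble}
Let $S=R[z_1,\ldots,z_n]$, where the $z_j$ are the variables of color $i$. Let $Q_1\supset\cdots\supset Q_n$ be ideals of $R$ with $d$-linear resolution, $d\geq0$. Then $I=\sum_jz_jQ_jS$ has a $(d+1)$-linear resolution, and
\begin{equation}\label{chain}
P_I=t_i\sum_{j=1}^n(1+t_i)^{j-1}P_{Q_j}.
\end{equation}
\end{lem}

\begin{proof}
Set $I_j=\sum_{l\leq j}z_lQ_lS$. Then $I_j/I_{j-1}\cong (Q_j\otimes_KK[z_j,\ldots,z_n])(-\eps_i)$. This module is resolved by the tensor product of the resolution of $Q_j$ and the Koszul complex on $z_1,\ldots,z_{j-1}$.
\end{proof}

\subsection{Clutters}
Let $\C$ be a $d$-uniform clutter, that is, a set of $d$-subsets of a finite vertex set. A \emph{clique} is a set all of whose $d$-subsets lie in $\C$. The cliques form the simplicial complex $\Delta(\C)$. Its Stanley--Reisner ideal is the \emph{circuit ideal} $I(\bar\C)$, generated by the monomials $\mathbf x_F$ with $|F|=d$ and $F\notin\C$.

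A $(d-1)$-set $e$ is \emph{simplicial} if $\mathrm N_\C(e)=\{c\colon e\cup\{c\}\in\C\}$ is nonempty and $e\cup \mathrm N_\C(e)$ is a clique. To delete $e$ means to remove all members of $\C$ which contain $e$. The clutter is \emph{chordal} if it can be made empty by successively deleting simplicial sets. In this case $I(\bar\C)$ has a $d$-linear resolution over every field \cite{BYZ}.

Our vertex sets will be colored, and the \emph{type} of a set is the vector in $\NN^m$ counting its elements of each color. By (\ref{kpoly}), the Betti polynomial of the circuit ideal of a colored chordal clutter does not depend on $K$.

Write $[e,F]=\{G\colon e\subset G\subset F\}$. Deleting a simplicial set $e$ destroys exactly the cliques in $[e,e\cup \mathrm N_\C(e)]$ other than $e$. Hence, as in \cite[Proposition 2.1]{BHYZ}, for a chordal clutter there is a disjoint decomposition
\begin{equation}\label{intervals}
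\{F\in\Delta(\C)\colon |F|\geq d-1\}=\bigsqcup_{|e|=d-1}[e,e\cup N_e],
\end{equation}
where $N_e$ is disjoint from $e$ and possibly empty.

We will need the complements of the Ferrers hypergraphs studied by Nagel and Reiner \cite{NR}. Let $D\subset\NN^d$ be a finite nonempty order ideal. Choose $V=\{(k,j)\colon k\in[d],\ 0\leq j\leq N_k\}$ large enough to contain the sets $F(g)=\{(1,g_1),\ldots,(d,g_d)\}$ with $g\in D$. Let $\C_D$ consist of all other $d$-subsets of $V$.

\begin{lem}\label{ferrers}
The clutter $\C_D$ is chordal. If $(k,j)$ is given the color $k$, then the Betti polynomial of its circuit ideal is $t_1\cdots t_d\sum_{g\in D}(1+t)^g$.
\end{lem}

\begin{proof}
The formula follows by applying Lemma~\ref{assemble} $d$ times. By Nikseresht \cite[Theorem 3.10]{Ni}, a uniform clutter is chordal if the Alexander dual of its clique complex is vertex decomposable. Here the dual is the complex $\Gamma_D$ with facets $V\setminus F(g)$, $g\in D$. It is a simplex if $D=\{0\}$. Otherwise choose $k$ with $\eps_k\in D$, and let $v=(k,0)$. After renumbering vertices, the link of $v$ is $\Gamma_{D'}$ for $D'=\{g-\eps_k\colon g\in D,\ g_k>0\}$. If $g_k>0$, then $F(g-g_k\eps_k)\subsetneq F(g)\cup\{v\}$. Hence $v$ is a shedding vertex, and its deletion is $\Gamma_{D''}$ for $D''=\{g\in D\colon g_k=0\}$. Now use induction on $|D|$.
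\end{proof}

\section{The Betti polynomial of an ideal generated in one multidegree}\label{single}

We first describe the effect of a hyperplane section in one color. In order to iterate the result, we state it for submodules of free modules.

Let $S=R[z_1,\ldots,z_n]$, where $n\geq1$ and the $z_j$ are the variables of color $i$. Let $F$ be a free $S$-module generated in degree $0$. Let $M\subset F$ be a submodule with $d$-linear resolution, all of whose generators have the same $i$-degree $\alpha\geq1$. Components with respect to the $i$-degree are indicated by subscripts in brackets. We call a nonzero linear form $z$ in the $z_j$ \emph{general} if it is a nonzerodivisor on $(F/M)_{[\geq\alpha]}$.

\begin{lem}\label{section}
General forms exist if $K$ is infinite. Over $K(\xi_1,\ldots,\xi_{n-1})$, with indeterminates $\xi_j$, the form $z_n-\sum\xi_jz_j$ is general. Moreover,
\[
P_M=t_i^\alpha\sum_{j=0}^{n-1}(1+t_i)^jP_j
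\]
with polynomials $P_j$ not involving $t_i$, and for general $z$ the following hold:
\begin{enumerate}
\item[(a)] The $R$-module $Q=\{f\in F_{[\alpha-1]}\colon zf\in M\}$, graded by the other colors, has a $(d-\alpha)$-linear resolution with $P_Q=P_{n-1}$, and $z_jQ\subset M$ for all $j$.
\item[(b)] The image $\bar M$ of $M$ in $F/zF$ has a $d$-linear resolution over $S/(z)$, and $P_{\bar M}=t_i^\alpha\sum_{j=0}^{n-2}(1+t_i)^jP_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbb G$ be the minimal free resolution of $M$, and set $\mathbf z=z_1,\ldots,z_n$. The complex $\mathbb G\otimes_SR$ computes the Koszul homology $H(\mathbf z;M)$. It is the direct sum of its parts $\mathbb G^{(j)}$ of $i$-degree $\alpha+j$, $j\geq0$. Since $\mathbb G$ is linear, $\mathbb G^{(j)}_k=0$ for $k<j$. Since $H_k(\mathbf z;M)$ vanishes in $i$-degrees below $\alpha+k$, the complex $\mathbb G^{(j)}$ is exact in positions $k>j$. Hence $H_j(\mathbf z;M)$ is concentrated in $i$-degree $\alpha+j$, and $\mathbb G^{(j)}$ is its minimal $R$-free resolution, starting in position $j$. This resolution is $(d-\alpha)$-linear with respect to the other colors. As $M\subset F$, we have $H_j(\mathbf z;M)=0$ for $j\geq n$. This gives the stated form of $P_M$.

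Next, $H_{n-1}(\mathbf z;M)\cong H_n(\mathbf z;F/M)=(0:_{F/M}\mathbf z)(-n\eps_i)$; for $n=1$ we use here that $M\subset z_1F$. Thus $0:_{F/M}\mathbf z$ is concentrated in $i$-degree $\alpha-1$. So no associated prime of $(F/M)_{[\geq\alpha]}$ contains all the $z_j$, and the assertions about general forms follow.

If $f\in Q$, then $z(z_jf)\in M$, and hence $z_jf\in M$. Since $M_{[\alpha-1]}=0$, we get $Q\cong 0:_{F/M}\mathbf z$, which proves (a). The module $(M:_Fz)/M$ is also concentrated in $i$-degree $\alpha-1$. Therefore we have an exact sequence
\[
0\longrightarrow Q(-\alpha\eps_i)\stackrel{z}{\longrightarrow} M/zM\longrightarrow\bar M\longrightarrow0
\]
of $S/(z)$-modules, where the $z_j$ act as zero on $Q$. The first two modules have $d$-linear resolutions, with Betti polynomials $t_i^\alpha(1+t_i)^{n-1}P_Q$ and $P_M$. This proves (b).
\end{proof}

Now let $I\subset S$ be an ideal with linear resolution, generated in a multidegree $a\geq\one$. Set $d=|a|$, and define integers $l_b$ by
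\begin{equation}\label{expand}
P_I=t^a\sum_{b\in\NN^m}l_b(1+t)^b.
\end{equation}
We are going to show that the $l_b$ count the elements of an order ideal in $\NN^d$.

For $i\in[m]$ and $j\geq1$, let $v_{ij}$ be a vector of $n_i$ new indeterminates, and let $L$ be the field generated over $K$ by all of them. For $p\geq\one$ set $S_p=L[y_{ij}\colon j\leq p_i]$, where $y_{ij}$ has color $i$. Let $\varphi_p\colon S\to S_p$ replace the vector of variables of color $i$ by $\sum_{j\leq p_i}y_{ij}v_{ij}$, and set $I_p=\varphi_p(I)S_p$.

\begin{lem}\label{count}
The forms in $(I_p)_a$ which are divisible by $\prod_iy_{i,p_i}$ make up an $L$-vector space of dimension $l_{p-\one}$.
\end{lem}

\begin{proof}
Adjoining variables to $S$ only extends $L$, so we may assume that $n=(n_1,\ldots,n_m)\geq p$. Then $\varphi_n$ is a change of coordinates.

For any $q\geq\one$, the variables $y_{i,q_i}$ behave with respect to $I_q$ like forms with new indeterminate coefficients. Indeed, the automorphism of $L(\xi)$ given by $v_{ij}\mapsto v_{ij}+\xi_{ij}v_{i,q_i}$ for $j<q_i$ has the same effect on $\varphi_q(I)$ as the substitution $y_{i,q_i}\mapsto y_{i,q_i}+\sum_j\xi_{ij}y_{ij}$. So there is an automorphism of $S_q\otimes_LL(\xi)$ which preserves the extension of $I_q$ and sends each $y_{i,q_i}$ to $y_{i,q_i}-\sum_j\xi_{ij}y_{ij}$.

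We may therefore pass from $I_n$ to $I_p$ by Lemma~\ref{section}(b), one variable at a time. Thus $I_p$ has a linear resolution with Betti polynomial $t^a\sum_{b\leq p-\one}l_b(1+t)^b$. Now apply Lemma~\ref{section}(a) successively with $y_{1,p_1},\ldots,y_{m,p_m}$. Each step gives a submodule of a free module, generated in one multidegree. The last one is the vector space $\{f\in(S_p)_{a-\one}\colon f\prod_iy_{i,p_i}\in I_p\}$, and its Betti polynomial is $l_{p-\one}$.
\end{proof}

Let $u$ and $w$ denote monomials of degree $a$ in the $y_{ij}$, and let $\max(u)$ be the smallest $p$ with $u\in S_p$. For $f\in I_a$, let $c_u(f)$ be the coefficient of $u$ in $\varphi_p(f)$, where $p\geq\max(u)$. It is a polynomial in the entries of the $v_{ij}$ and does not depend on $p$. We view $c_u$ as a linear form on $I_a\otimes_KL$.

Let $\prec$ be the lexicographic order for which $y_{ij}\succ y_{i'j'}$ if $i<i'$, or if $i=i'$ and $j>j'$. We say that $w$ \emph{precedes} $u$ if $\max(w)<\max(u)$ in the componentwise order, or if $\max(w)=\max(u)$ and $w\prec u$. We call $u$ \emph{redundant} if $c_u$ is an $L$-linear combination of forms $c_w$ with $w$ preceding $u$. This imitates Kalai's algebraic shifting \cite{Ka}, but with a partial order in which no color has priority when the maxima differ.

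The $c_w$ with $\max(w)\leq p$ span the dual of $(I_p)_a$. The common kernel in $(I_p)_a$ of those with $\max(w)<p$ is the space in Lemma~\ref{count}. Hence
\begin{equation}\label{irredundant}
l_{p-\one}=|\{u\colon \max(u)=p,\ u\text{ is not redundant}\}|.
\end{equation}

Write the part of color $i$ of $u$ as $y_{i,j_1}\cdots y_{i,j_{a_i}}$ with $j_1\leq\cdots\leq j_{a_i}$. Set $g_{i1}=j_1-1$, and $g_{ik}=j_k-j_{k-1}$ for $2\leq k\leq a_i$. The map $u\mapsto g(u)=(g_{ik})$ is a bijection onto $\NN^d$, and $\sum_kg_{ik}=\max(u)_i-1$.

\begin{prop}\label{orderideal}
The set $\{g(u)\colon u\text{ is not redundant}\}$ is an order ideal.
\end{prop}

\begin{proof}
Let $u$ be redundant, and fix $i$ and $k$. Raising $g_{ik}$ by one gives the monomial $u'$ in which $j_k,\ldots,j_{a_i}$ are raised by one. We must show that $u'$ is redundant.

Let $j=j_{k-1}$ if $k\geq2$, and $j=0$ if $k=1$. Let $s$ be the number of $l\geq k$ with $j_l=j$. Suppose that $y_{ij}$ has exponent $h$ in $w$, where $h=0$ if $j=0$. For $0\leq r\leq h$, let $w^{[r]}$ arise from $w$ by replacing $y_{ij'}$ with $y_{i,j'+1}$ for all $j'>j$, and $y_{ij}^h$ with $y_{ij}^{h-r}y_{i,j+1}^r$. The map $(w,r)\mapsto w^{[r]}$ is injective, and $u'=u^{[s]}$.

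After clearing denominators we have a relation $\sum_w\gamma_wc_w=0$ with polynomial coefficients, where $\gamma_u\neq0$ and all other $w$ precede $u$. With a new indeterminate $\tau$, substitute
\[
v_{ij'}\mapsto v_{i,j'+1}\quad(j'>j),\qquad v_{ij}\mapsto v_{ij}+\tau v_{i,j+1},
\]
omitting the second rule if $j=0$. Since $y_{ij}(v_{ij}+\tau v_{i,j+1})=y_{ij}v_{ij}+(\tau y_{ij})v_{i,j+1}$, this turns $c_w(f)$ into $\sum_r\tau^rc_{w^{[r]}}(f)$ for each $f\in I_a$. Taking the coefficient of $\tau^s$, we obtain a relation among the $c_{w^{[r]}}$ with $r\leq s$. The coefficient of $c_{u'}$ in it is $\gamma_u$ with renamed variables, so it is nonzero.

It remains to see that every other monomial $w^{[r]}$ in this relation precedes $u'$. We have
\[
\max(w^{[r]})\leq\max(w)+\eps_i\leq\max(u)+\eps_i=\max(u').
\]
So we may assume that $\max(w)=\max(u)$, and then $w\preceq u$. If $w$ and $u$ differ in a color less than $i$, or in a variable $y_{ij'}$ with $j'>j$, then their first difference shows that $w^{[r]}\prec u^{[s]}$. Otherwise we compare the exponents $r\leq s$ of $y_{i,j+1}$. If $r<s$ we are done. If $r=s$, then the remaining exponents compare in the same way as those of $w$ and $u$.
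\end{proof}

We can now prove the first extension of \cite[Theorem 3.3]{BHYZ}.

\begin{thm}\label{onedegree}
Let $a\in\NN^m$ with $|a|\geq2$, and let $P\in\ZZ[t_1,\ldots,t_m]$ be nonzero. Over any field the following are equivalent:
\begin{enumerate}
\item[(a)] $P$ is the Betti polynomial of an ideal with linear resolution which is generated in multidegree $a$.
\item[(b)] $P=t^aH(1+t_1,\ldots,1+t_m)$, where $H$ is the Hilbert series of an Artinian multigraded quotient of the polynomial ring with $a_i$ variables of color $i$.
\item[(c)] $P$ is the Betti polynomial of $I(\bar\C)$ for a colored chordal clutter $\C$, with $I(\bar\C)$ generated in multidegree $a$.
\end{enumerate}
\end{thm}

\begin{proof}
Colors with $a_i=0$ play no role, so we may assume that $a\geq\one$.

(a)$\Rightarrow$(b): Take a variable of color $i$ for each coordinate $g_{ik}$. The order ideal of Proposition~\ref{orderideal} is the set of exponents of the monomials outside a monomial ideal. By (\ref{irredundant}), the quotient ring has Hilbert series $\sum_bl_bt^b$. Now use (\ref{expand}).

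(b)$\Rightarrow$(c): Passing to an initial ideal, we find a monomial basis of the quotient whose exponents form an order ideal $D\subset\NN^{|a|}$. Give the vertex $(k,j)$ of $\C_D$ the color of the $k$th variable, and apply Lemma~\ref{ferrers}.

The implication (c)$\Rightarrow$(a) holds by \cite{BYZ}.
\end{proof}

For $m=1$, condition (b) says that $l_0,l_1,\ldots$ is a finite $M$-sequence with $l_1\leq d$. This is the condition which governs the $\lambda$-sequences in \cite[Theorem 4.2]{BHYZ}.

\section{The Betti polynomial of an ideal generated by quadrics}\label{quadratic}

For quadrics no assumption on the multidegrees is needed. It is convenient to state the result for the $K$-polynomial, which by (\ref{kpoly}) is equivalent to the Betti table. In the proof we express its coefficients as Euler characteristics on general Schubert varieties, a method used by Brion \cite{Br}.

\begin{thm}\label{quadrics}
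Let $\MK=\sum_b\mu_b(1-t)^b\in\ZZ[t_1,\ldots,t_m]$. Over any field the following are equivalent:
\begin{enumerate}
\item[(a)] $\MK=\MK_{S/I}$ for a multigraded ideal $I$ with $2$-linear resolution.
\item[(b)] $\sum_b\mu_b=1$, $\sum_b\mu_bb=0$, and $\sum_{b\in D}\mu_b\geq1$ for every order ideal $D\subset\NN^m$ which contains some $b$ with $\mu_b\neq0$.
\item[(c)] $\MK=\MK_{S/I(\bar G)}$ for a colored chordal graph $G$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b): The two equations say that $\MK$ has constant term $1$ and no linear terms. For the inequalities, let $\mathbb G$ be the minimal free resolution of $S/I$. Then
\begin{equation}\label{mu}
\mu_b=(-1)^{|b|}\sum_{k,a}(-1)^k\beta_{k,a}(S/I)\binom ab.
\end{equation}
We may assume that $K$ is infinite. After adjoining variables, all shifts $a$ in $\mathbb G$ lie in the box $B=\{b\in\NN^m\colon b\leq n-\one\}$. Then $\mu_b=0$ for $b\notin B$, so it suffices to consider $D\subset B$.

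Let $X$ be the subscheme of $\PP=\prod_i\PP^{n_i-1}$ defined by $I$. Choose a general complete flag in each factor. For $b\in B$, let $L_b=\prod_i\PP^{b_i}$ be the corresponding product of members of the flags. By generality, the linear equations of $L_b$ form locally a regular sequence on $\MO_X$. So the higher Tor sheaves of $\MO_X$ and $\MO_{L_b}$ vanish, and $\widetilde{\mathbb G}\otimes\MO_{L_b}(-\one)$ is a resolution of
\[
\MF_b=\MO_X\otimes\MO_{L_b}(-\one).
\]
For $a\in\NN^m$, the sheaf $\MO_{L_b}(-a-\one)$ has cohomology only in degree $|b|$, of dimension $\binom ab$. Hence $\chi(\MF_b)=\mu_b$ by (\ref{mu}). Moreover, $H^j(\MF_b)$ is a subquotient of $H^{|b|}(\widetilde{\mathbb G}_{|b|-j}\otimes\MO_{L_b}(-\one))$. The shifts in $\mathbb G_{|b|-j}$ satisfy $|a|\leq|b|-j+1$, and $\binom ab=0$ if $|a|<|b|$. Thus
\begin{equation}\label{vanish}
H^j(\MF_b)=0\quad\text{for }j\geq2.
\end{equation}

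For an order ideal $D\subset B$, let $Y_D=\bigcup_{b\in D}L_b$ with its reduced structure, and let $X_D=X\cap Y_D$. Let $b$ be maximal in $D$, and set $D'=D\setminus\{b\}$. In suitable coordinates all $Y_D$ are defined by squarefree monomials. Hence $Y_{D'}\cap L_b$ is the reduced divisor $\bigcup_{b_i>0}L_{b-\eps_i}$ on $L_b$, with ideal sheaf $\MO_{L_b}(-\one)$. We obtain exact sequences
\[
0\to\MO_{L_b}(-\one)\to\MO_{Y_D}\to\MO_{Y_{D'}}\to0.
\]
By induction, the higher Tor sheaves of $\MO_X$ and $\MO_{Y_D}$ vanish. Therefore
\[
0\to\MF_b\to\MO_{X_D}\to\MO_{X_{D'}}\to0
\]
is exact as well. It follows that $\chi(\MO_{X_D})=\sum_{b\in D}\mu_b$. By (\ref{vanish}), the map $H^j(\MO_{X_D})\to H^j(\MO_{X_{D'}})$ is surjective for $j\geq1$.

The sheaves $\MO_\PP(-a)$ with $0\neq a\in B$ have no cohomology, so $H^j(\MO_X)=0$ for $j\geq1$. Since $X=X_B$, descending induction gives $H^j(\MO_{X_D})=0$ for all $D$ and all $j\geq 1$. Thus
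\[
\sum_{b\in D}\mu_b=\dim_KH^0(\MO_{X_D}).
\]
If $\mu_b\neq0$ for some $b\in D$, then $\MF_b\neq0$. So $X_D$ is nonempty and this dimension is positive.

(b)$\Rightarrow$(c): List each $b$ with $\mu_b>0$ exactly $\mu_b$ times, as $p_1,\ldots,p_r$. List each $b$ with $\mu_b<0$ exactly $-\mu_b$ times, as $q_2,\ldots,q_r$. Take any $s\geq1$ members of the second list, and apply (b) to the order ideal they generate. We see that at least $s+1$ members of the first list lie below one of them.

As in Lov\'asz \cite{Lo}, this condition produces a tree. First, Hall's theorem allows us to assume that $p_j\leq q_j$ for $j\geq2$. Next, if $1\in J\subsetneq[r]$, then the condition for the $q_j$ with $j\notin J$ gives $k\in J$ and $j\notin J$ with $p_k\leq q_j$. After renumbering the pairs $(p_j,q_j)$, each $j\geq2$ therefore has an index $k(j)<j$ with $p_{k(j)}\leq q_j$.

Choose $n\in\NN^m$ larger than all $p_j$ and $q_j$, and let $C_1$ be a set of type $n-p_1$. For $j=2,\ldots,r$, choose a subset of $C_{k(j)}$ of type $n-q_j$, and enlarge it by new vertices to a set $C_j$ of type $n-p_j$. Let $G$ be the union of the complete graphs on the $C_j$. Removing the vertices in the reverse order of their introduction shows that $G$ is chordal, and that each clique lies in some $C_j$. Hence
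\[
\Hilb(K[\Delta(G)],t)=\sum_{j=1}^r(1-t)^{p_j-n}-\sum_{j=2}^r(1-t)^{q_j-n}=(1-t)^{-n}\MK.
\]
The vertex set of $G$ has type $n-p_1+\sum_{j\geq2}(q_j-p_j)=n-\sum_b\mu_bb=n$. This proves (c).

The implication (c)$\Rightarrow$(a) is part of Fr\"oberg's theorem.
\end{proof}

\section{The Betti polynomial of a clutter with two colors}\label{twocolors}

We now show that Theorem~\ref{quadrics} does not extend to any higher degree. For $m=2$ set
\[
u=\frac1{1-t_1},\qquad v=\frac1{1-t_2},\qquad \xi=u-1,\qquad\eta=v-1.
\]
A face of type $(\alpha,\beta)$ of a complex $\Delta$ contributes $\xi^\alpha\eta^\beta$ to the Hilbert series $H_\Delta$ of $K[\Delta]$. If $e$ has type $(\alpha,\beta)$ and $N$ has type $(i,j)$, then $[e,e\cup N]$ contributes $\xi^\alpha\eta^\beta u^iv^j$. By (\ref{intervals}), a chordal clutter gives a nonnegative combination of such terms. We will construct a complex for which one of them must occur with a negative coefficient.

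To \emph{attach} $[e,F]$ to $\Delta$ means to add this interval, where $e\notin\Delta$ and all subsets of $F$ not containing $e$ are in $\Delta$. The kernel of the resulting surjection of Stanley--Reisner rings is $\mathbf x_eK[x_c\colon c\in F]$, which has regularity $|e|$. So the new ring has regularity at most $\max\{\reg K[\Delta],|e|\}$. Adding a single face is the case $e=F$.

We need one other way of enlarging a complex. It uses the nonpartitionable relative complex of Duval, Goeckner, Klivans and Martin \cite[Remark 3.6]{DGKM}, with a suitable coloring. Let $p,q,r$ have color $1$, let $p',q',r'$ have color $2$, and set
\begin{align*}
\Omega&=\langle rr'pp',\ rpqp',\ r'p'q'p,\ rr'pq,\ rr'p'q'\rangle,\\
\Omega_0&=\langle p'pq,\ r'pq,\ pp'q',\ rp'q'\rangle.
\end{align*}
The faces in $\Omega\setminus\Omega_0$ are exactly the faces of $\Omega$ containing one of the edges
\begin{equation}\label{five}
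rr',\quad rp,\quad rq,\quad r'p',\quad r'q'.
\end{equation}

\begin{lem}\label{gadget}
Suppose that $\Delta$ contains $\Omega_0$ and none of the edges {\rm(\ref{five})}, and that $\reg K[\Delta]\leq2$. Then $\reg K[\Delta\cup\Omega]\leq2$, and $H_{\Delta\cup\Omega}-H_\Delta$ equals
\[
\omega=(\xi^2+\eta^2)uv+\xi\eta(u^2+v^2)+\xi^2v^2+\eta^2u^2-\xi\eta uv.
\]
\end{lem}

\begin{proof}
Take the facets in the given order. Then $\Omega$ arises from a simplex by attaching intervals with minimal elements $q$, $q'$, $r'q$, $rq'$. Likewise $\Omega_0$ arises with minimal elements $r'$, $q'$, $r$. Hence $\reg K[\Omega]\leq2$, $\reg K[\Omega_0]\leq1$, and
\begin{align*}
H_\Omega&=u^2v^2+\xi u^2v+\eta uv^2+\xi\eta(u^2+v^2),\\
H_{\Omega_0}&=u^2v+\eta u^2+\eta uv+\xi v^2.
\end{align*}
So the kernel of $K[\Omega]\to K[\Omega_0]$ has regularity at most $2$ and Hilbert series $\omega$. Since $\Delta\cap\Omega=\Omega_0$, it is also the kernel of $K[\Delta\cup\Omega]\to K[\Delta]$.
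\end{proof}

Fix $d\geq3$, and let $k$ be a large integer. We first pack $k^2$ copies of $\Omega$ into $6k+4$ vertices. Take vertices $a,b,p_i,q_i,r_i$ of color $1$ and $a',b',p_i',q_i',r_i'$ of color $2$, where $i\in\ZZ/k\ZZ$. The \emph{mirror image} of a set is obtained by exchanging primed and unprimed letters.

\smallskip\noindent\emph{Step 1.} Take the complex generated by the triangles
\[
abp_i,\quad abr_i',\quad ap_iq_i,\quad p_i'p_iq_i
\]
and their mirror images. Each of the edges $bp_i$, $br_i'$, $aq_i$, $p_i'q_i$ and their mirror images lies in only one triangle. So this complex arises from a graph by attaching intervals with $|e|=2$, and its ring has regularity at most $2$.

\smallskip\noindent\emph{Step 2.} For all $i,j$, attach $[r_j'p_i,\,r_j'p_iab]$ and then $[r_j'q_i,\,r_j'q_iap_i]$. Do the same with their mirror images. Now all triangles $r_j'p_iq_i$ and $r_jp_i'q_i'$ are faces.

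\smallskip\noindent\emph{Step 3.} For all $i,j$, add the copy of $\Omega$ with
\[
(p,q,r,p',q',r')=(p_i,q_i,r_j,p_i',q_i',r_{i+j}').
\]
Its subcomplex $\Omega_0$ is present after Step 2, and its edges (\ref{five}) are not. Each of these five edges determines the pair $(i,j)$, so it belongs to no other copy. Hence Lemma~\ref{gadget} applies each time, and the regularity is still at most $2$.

\smallskip\noindent\emph{Step 4.} If $d>3$, take $k$ new vertices of color $1$, and form the join with the complex of their subsets with at most $d-3$ elements. Regularity is additive under joins, so it is now at most $d-1$.

\smallskip\noindent\emph{Step 5.} Let $W$ be the vertex set so far, and take new vertices $c_1,c_2$ of color $1$. Run through the sets $T\subset W$ with $|T|\leq d-2$ by increasing size. Add $T$ if it is missing, add $T\cup\{c_2\}$, and attach $[T\cup\{c_1\},T\cup\{c_1,c_2\}]$. Finally, attach $[e,e\cup\{c_1,c_2\}]$ for each $(d-1)$-subset $e\subset W$ which is not yet a face.

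\smallskip
Call the result $\Delta_k$. All sets of $d-1$ vertices are faces, and $\reg K[\Delta_k]\leq d-1$. Hence $I_{\Delta_k}$ has a $d$-linear resolution over every field. In particular, it is the circuit ideal of a $d$-uniform clutter.

\begin{thm}\label{counter}
For $d\geq3$ and all sufficiently large $k$, there is no colored chordal clutter whose circuit ideal has the bigraded Betti numbers of $I_{\Delta_k}$.
\end{thm}

\begin{proof}
We work with Laurent polynomials in $u$ and $v$, and degree means total degree. Write $f\equiv g$ if the coefficients of the monomials of degree at least $2$ in $f-g$ have absolute values with sum $O(k^{d-2})$. All implied constants depend only on $d$.

Let $\MB$ be the finite set of Laurent polynomials
\[
\xi^\alpha\eta^\beta u^iv^j,\qquad \alpha,\beta\geq0,\quad\alpha+\beta=d-1,\quad i+j=2,\quad i\geq-\alpha,\quad j\geq-\beta.
\]
Up to the common factor $\eta^{d-1}v^2$, they are distinct Laurent monomials in $\xi/\eta$ and $u/v$. These two functions generate the field $\mathbb Q(u,v)$, so they are algebraically independent. Thus $\MB$ is linearly independent. Choose a linear functional $\Phi$ with value $1$ on $\xi^{d-2}\eta uv$ and value $0$ on the other elements of $\MB$. We may require that $\Phi$ vanishes on all monomials which do not occur in any element of $\MB$. The finitely many remaining monomials have degree at least $2$. Hence $f\equiv g$ implies $\Phi(f)-\Phi(g)=O(k^{d-2})$.

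The series $H=H_{\Delta_k}$ is a polynomial in $u,v$ of degree $d+1$. Step 1 creates $O(k)$ faces, and the first part of Step 5 creates $O(k^{d-2})$ faces. Therefore
\begin{equation}\label{ours}
H\equiv k^2\binom{k}{d-3}\xi^{d-3}\bigl(\omega+2\xi\eta(u^2+v^2)\bigr)+\sum_e\xi^{\alpha_e}\eta^{\beta_e}u^2,
\end{equation}
where the sum is over the sets used at the end of Step 5, and $(\alpha_e,\beta_e)$ is the type of $e$. It follows that
\begin{equation}\label{negative}
\Phi(H)=-k^2\binom k{d-3}+O(k^{d-2}).
\end{equation}

Suppose that a chordal clutter $\C$ gives the same Betti numbers. Let $n$ and $n'$ be the types of the vertex sets of $\Delta_k$ and $\C$. By (\ref{kpoly}) we have $H=wH_{\Delta(\C)}$ with $w=u^{n_1-n_1'}v^{n_2-n_2'}$. So (\ref{intervals}) gives
\begin{equation}\label{theirs}
H=wE+\sum_{|e|=d-1}\xi^{\alpha_e}\eta^{\beta_e}w_e.
\end{equation}
Here the $w_e$ are Laurent monomials, and $E$ is the contribution of the faces of $\Delta(\C)$ with at most $d-2$ elements.

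Since $\deg H_{\Delta(\C)}\geq d-1$, we have $\deg w\leq2$, and so $\deg wE\leq d$. Moreover $wE\equiv0$. This is clear if $\deg w<-d$. Otherwise $|n'|\leq|n|+d=O(k)$, and $E$ counts only $O(k^{d-2})$ faces.

The top degree part of the summand of $e$ in (\ref{theirs}) is the monomial $u^{\alpha_e}v^{\beta_e}w_e$, with coefficient $1$. These monomials cannot cancel each other. Hence $\deg w_e\leq2$ for all $e$. If $\deg w_e=2$, then the monomial occurs in the polynomial $H$, and so the summand belongs to $\MB$.

Let $\lambda_j$ be the number of $e$ with $\deg w_e=j$. Then $\lambda_2$ is the coefficient of $u^{d+1}$ in $H(u,u)$, and (\ref{ours}) gives $H(u,u)\equiv\lambda_2(u-1)^{d-1}u^2$. Comparing with (\ref{theirs}), we obtain
\[
(u-1)^{d-1}\sum_{j\leq1}\lambda_ju^j\equiv0.
\]
The coefficients of $u^d,u^{d-1},\ldots,u^2$ show successively that $\lambda_j=O(k^{d-2})$ for $j=1,0,\ldots,3-d$. The summands with $\deg w_e<3-d$ have degree at most $1$. Thus $H\equiv f$ for a sum $f$ of elements of $\MB$, and $\Phi(f)\geq0$. This contradicts (\ref{negative}) for large $k$, because $k^2\binom k{d-3}$ has order $k^{d-1}$.
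\end{proof}

Combining the results so far, we obtain the exact range of the multigraded statement.

\begin{thm}\label{main}
Let $K$ be a field, $m\geq1$ and $d\geq2$. The following are equivalent:
\begin{enumerate}
\item[(a)] Every $\ZZ^m$-graded ideal with $d$-linear resolution in a polynomial ring over $K$ has the $\ZZ^m$-graded Betti numbers of the circuit ideal of a colored chordal clutter.
\item[(b)] This holds for the squarefree monomial ideals which have a $d$-linear resolution over every field.
\item[(c)] $m=1$ or $d=2$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems~\ref{onedegree} and~\ref{quadrics} give (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. If $m\geq2$ and $d\geq3$, regard $I_{\Delta_k}$ as a $\ZZ^m$-graded ideal. In a circuit ideal with the same Betti numbers, no generator involves a color other than $1$ and $2$. So all vertices of other colors can be given color $1$, and Theorem~\ref{counter} shows that (b) fails.
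\end{proof}

\begin{rem}
By work of Kalai \cite{Ka2,Ka}, the $\delta$-Leray complexes, the $\delta$-collapsible complexes and the nerves of finite families of convex sets in $\mathbb R^\delta$ have the same $f$-vectors. For every $\delta\geq2$ this fails if faces are counted by their type with respect to two colors. Indeed, for $d=\delta+1$ the complex $\Delta_k$ is $\delta$-Leray by Hochster's formula. A $\delta$-collapsible complex with the same colored face numbers contains all sets of $\delta$ vertices, and has no minimal nonface with more than $d$ elements. So it is the clique complex of a $d$-uniform clutter. This clutter is chordal by \cite[Theorem 3.4]{BF}, contrary to Theorem~\ref{counter}.
\end{rem}

\section{The Betti polynomial of an ideal generated in two multidegrees}

Finally we show that Theorem~\ref{onedegree} does not extend to two multidegrees. We begin with a converse of Lemma~\ref{assemble}, in the same notation.

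\begin{lem}\label{split}
Let $K$ be infinite, and let $I\subset R[z_1,\ldots,z_n]$ have a $(d+1)$-linear resolution and generators of $i$-degree $1$. After a general change of the $z_j$, the ideals
\[
Q_j(I)=\{f\in R\colon z_jf\in I+(z_{j+1},\ldots,z_n)\}
\]
have $d$-linear resolutions, form a decreasing chain, and satisfy {\rm(\ref{chain})}. One change of variables works for any finite set of such ideals, and $I\subset I'$ implies $Q_j(I)\subset Q_j(I')$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{section} with $\alpha=1$ to $z_n,z_{n-1},\ldots,z_1$ in turn. At each step the form only has to avoid finitely many proper subspaces. The last assertion of Lemma~\ref{section}(a) gives $Q_j(I)\subset Q_{j-1}(I)$.
\end{proof}

Let $\mathcal M$ be a loopless matroid on $[r]$ with rank function $\rho$, where $\rho([r])\geq2$. Let $X$ be the span of variables $x_1,\ldots,x_{r+1}$ of color $1$, and let $y$ have color $2$. For subspaces $A,B\subset X$ set
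\[
J(A,B)=(AX,\ yB).
\]
After a change of basis, $A$ is spanned by $x_1,\ldots,x_\alpha$, and $B$ is also spanned by variables. List the generators in $AX$ lexicographically, followed by the $yx_j\in yB$ with increasing $j$. This order has linear quotients: the colon ideal at $yx_j$ is $(X)$ if $j\leq\alpha$, and otherwise it is generated by $A$ and the earlier variables in $B$. Hence $J(A,B)$ has a $2$-linear resolution, see \cite[Section 8.2]{HH}. For fixed $r$, its Betti polynomial depends only on the dimensions of $A$, $B$ and $A+B$, and not on $K$.

For $E,F\subset[r]$, let $P_{E,F}(t_1,t_2)$ be this polynomial for the dimensions $\rho(E)$, $\rho(F)$ and $\rho(E\cup F)$. Subspaces with these three dimensions exist over every field. Let $T_1,\ldots,T_N$ be the nonempty subsets of $[r]$. For $g\in\NN^4$ with $g\leq(r,r,N,N)$ set
\[
E(g)=\{i\colon g_1<i\leq r-g_2\},\qquad F(g)=\bigcup_{g_3<j\leq N-g_4}T_j,
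\]
and define
\[
P_{\mathcal M}=t_3t_4t_5t_6\sum_gP_{E(g),F(g)}(t_1,t_2)\prod_{l=1}^4(1+t_{l+2})^{g_l}.
\]
Its terms of lowest degree have the exponents $(2,0,1,1,1,1)$ and $(1,1,1,1,1,1)$.

\begin{thm}\label{matroid}
If $\mathcal M$ is representable over $K$, then $P_{\mathcal M}$ is the Betti polynomial of a $\ZZ^6$-graded ideal with $6$-linear resolution over $K$. If $K$ is infinite, the converse holds as well.
\end{thm}

\begin{proof}
Let $\ell_1,\ldots,\ell_r\in X$ represent $\mathcal M$, and let $A_E$ be the span of the $\ell_i$ with $i\in E$. The ideals $J(A_{E(g)},A_{F(g)})$ decrease as $g$ increases. Four applications of Lemma~\ref{assemble} give the required ideal.

Conversely, let $K$ be infinite and suppose that such an ideal exists. Apply Lemma~\ref{split} to the colors $3,4,5,6$. We obtain bigraded ideals $J_g$ in a common polynomial ring, which decrease as $g$ increases, and which have $2$-linear resolutions with Betti polynomials $P_{E(g),F(g)}$. For $i\in[r]$ and $T=T_j$ set
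\begin{align*}
U_i&=J_{(i-1,r-i,N,N)},& V_T&=J_{(r,r,j-1,N-j)},\\
W_{i,T}&=J_{(i-1,r-i,j-1,N-j)},& V&=J_{(r,r,0,0)}.
\end{align*}

The Betti numbers determine the height. So $U_i$ and $V$ have height one and at least two quadratic generators, and each of them has a common linear factor. Thus $U_i=(\ell_iX_i)$, where $\ell_i$ is a linear form of color $1$, and $X_i$ is a space of such forms of dimension $r+1$. The first syzygies of $V$ have degree $(2,1)$, so its common factor $y_0$ has color $2$. Since $V_T\subset V$, we get $V_T=(y_0B_T)$, where $B_T$ is a space of linear forms of color $1$ and of dimension $\rho(T)$. The ideal $W_{i,T}$ contains $U_i$ and $V_T$, and counting generators gives
\[
W_{i,T}=(\ell_iX_i,\ y_0B_T).
\]

Let $R$ be the polynomial ring in the variables of color $1$. Decomposing by powers of $y_0$, we see that the quotient by $W_{i,T}$ has the $K$-polynomial
\[
(1-t_2)\MK_{R/(\ell_iX_i)}+t_2\MK_{R/(\ell_iX_i,B_T)}.
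\]
Setting $t_2=1$ shows that the Betti polynomial of $W_{i,T}$ determines the height of $(\ell_iX_i,B_T)$. Since $\dim X_i>\dim B_T$, this height is
\[
\min\{\dim(K\ell_i+B_T),\ \dim(X_i+B_T)\}=\dim(K\ell_i+B_T).
\]
The same calculation applies to the ideal $J(A,B)$ which defines $P_{\{i\},T}$. Hence $\dim(K\ell_i+B_T)=\rho(T\cup\{i\})$. So $\ell_i\in B_T$ if and only if $\rho(T\cup\{i\})=\rho(T)$.

In particular, the span of the $\ell_i$ with $i\in T$ lies in $B_T$ and has dimension at most $\rho(T)$. If adding $i$ to $T$ raises the rank, then $\ell_i\notin B_T$, so the span grows too. By induction its dimension is $\rho(T)$. Thus $\ell_1,\ldots,\ell_r$ represent $\mathcal M$.
\end{proof}

\begin{cor}
Over every field there is a $\ZZ^6$-graded ideal with linear resolution, generated in two multidegrees, whose Betti polynomial is not that of the circuit ideal of a colored chordal clutter.
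\end{cor}

\begin{proof}
Take the Fano matroid in characteristic $2$, and the non-Fano matroid otherwise. By Theorem~\ref{matroid}, $P_{\mathcal M}$ occurs over the given field, but not over all fields. The Betti polynomial of a chordal clutter occurs over all fields.
\end{proof}

We do not know whether fewer than six colors suffice in this corollary. In particular, the case of bigraded ideals generated in two bidegrees remains open for $d\geq3$.

\end{document}
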